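# Higher-order infinite time Turing machines: recurrence rules and the strength of simulational Γ-machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez, Finkel and Girardot isolated a class of limit rules whose infinite time Turing machines have a universal machine and satisfy $\lambda=\gamma$. They asked for higher-order forms of the $\lambda$-$\zeta$-$\Sigma$ theorem in this class; one was known, at level $\Sigma_3$. For every $n\ge 3$ we define a combinatorial rule on three symbols that belongs to the class, and we prove the $\Sigma_n$ form of the theorem for it, relative to every input. The class does not stop at the finite orders: a further rule reaches the first fully elementary pair of levels of $L$, and writes the theory of the least $\beta$-model of analysis. We then compute the exact supremum of the ordinals $\Sigma_\Gamma$ over the whole class, and determine all their values for the rules that loop as promptly as the classical one. Finally, we show that some rules loop later.

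## 1. Introduction

An infinite time Turing machine (ITTM), as defined by Hamkins and Lewis [HL], is a Turing machine that runs through the ordinals. At a limit stage its head returns to the first cell, it enters a special state, and each cell takes the $\limsup$ of its earlier values. The central result about this model is Welch's $\lambda$-$\zeta$-$\Sigma$ theorem (see [W1]). The suprema of the writable, eventually writable and accidentally writable ordinals form the least triple with
$$L_\lambda\prec_{\Sigma_1}L_\zeta\prec_{\Sigma_2}L_\Sigma .$$
The index $2$ comes from the limit rule. This article is about what the same hardware can do under other rules.

### 1.1. Earlier limit rules and the position of this work

For $2\le n\le\omega$, let $\sigma_n$ be the least $\sigma$ such that $L_\mu\prec_{\Sigma_n}L_\sigma$ for some $\mu<\sigma$. Here $\Sigma_\omega$ means full elementarity.

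The hypermachines of Friedman and Welch [FW2] reach $\sigma_n$ for each finite $n$. They use an additional tape, whose whole history governs the limit values of the other cells. Bournez, Finkel and Girardot [BFG, Remark 3.35] observe that the usual construction of a universal machine breaks down for such rules.

They propose instead the class, here called $\mathcal C$, of *suitable, simulational and looping stable* operators. These treat each cell separately and ignore both the speed and the beginning of its history. They prove that $\lambda=\gamma$ holds throughout $\mathcal C$, and that two symbols give only the $\limsup$ and $\liminf$ machines.

Their concluding question is whether the $\lambda$-$\zeta$-$\Sigma$ theorem has higher-order forms in $\mathcal C$. They report a partial answer from Girardot's thesis [G, Chapter 6], namely an operator of level $\Sigma_3$. We claim no priority for that level. The higher levels, and the extent of $\mathcal C$ itself, remained undetermined.

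We borrow two tools. One is the idea of a machine that builds the levels of $L$ from their theories, due to Friedman and Welch [FW1]. The other is Friedman's parameter-free uniformisation [F].

### 1.2. Results and organization

Section 2 explains the idea of our rules, and Section 3 gives the definitions.

Section 4 answers the question at every finite level. Theorem 4.1 provides three-symbol operators $\Gamma_n\in\mathcal C$ with $\Sigma_{\Gamma_n}=\sigma_n$, together with a chain
$$L_{\zeta_1}\prec_{\Sigma_1}L_{\zeta_2}\prec_{\Sigma_2}\cdots\prec_{\Sigma_{n-1}}L_{\zeta_n}\prec_{\Sigma_n}L_{\sigma_n}$$
in which each term corresponds to a kind of writability. The definition of $\Gamma_n$ mentions neither formulas nor $L$. Three symbols is the minimum possible.

Section 5 passes all the hypermachines. Theorem 5.2 gives an equally explicit operator $\Gamma_\omega\in\mathcal C$ with $\Sigma_{\Gamma_\omega}=\sigma_\omega$. Theorem 5.4 computes $\sup_{\Gamma\in\mathcal C}\Sigma_\Gamma$. It also characterizes the values of $\Sigma_\Gamma$ for the operators whose universal machine is seen to be looping by stage $\Sigma_\Gamma\cdot\omega$, as the classical one is.

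Section 6 shows that this last property can fail. This answers the question of [BFG, Remark 4.34] in the negative.

## 2. From recurring letters to recurring words

The $\limsup$ rule, like a Muller automaton, asks which letters recur in a history. With a third letter as a separator, a single cell can spell out one real after another, and the spelling survives any slowing down of the machine. A rule may then ask which *reals* recur. This is a $\Pi_2$ property, and a game with $d$ moves played on the recurring reals adds $d$ quantifiers to it.

There are two obstacles. The first is that a $\Pi_2$ statement true in an inadmissible level of $L$ need not be true in cofinally many smaller levels. Lemma 4.3 turns it into a recurrence nonetheless.

The second is that, once a computation repeats, everything in the repeated segment recurs, even a real spelled there only once. A naive rule would therefore tell the machine that it is repeating, and the machine could leave its loop. In a periodic history we shall look only at the longest aperiodic stretches of the period.

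Section 5 turns this second obstacle to advantage. After $\omega$ repetitions the period lies in the bounded past, so one formula can evaluate games of every finite length on it.

## 3. General definitions and recurrence rules

### 3.1. Words, operators and machines

Words have ordinal length, and a *limit word* has limit length. Final segments are nonempty. The *contraction* $\operatorname{ctr}(h)$ replaces each maximal constant interval of $h$ by a single letter. If a limit word is not eventually constant, its contraction is a limit word.

An *operator* $\Gamma$ assigns a tape content to each limit word $H$ of tape contents. A $\Gamma$-machine uses it in place of the $\limsup$ rule. We write $s_\alpha$ for the snapshot at stage $\alpha$. Following [BFG], $\Gamma$ is *simulational* if it has these four properties:

- *cell-by-cell*: one function gives the value of each cell from that cell's history;
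- *stable*: a constant history keeps its value;
- *asymptotic*: a history has the same value as its final segments;
- *contraction-proof*: histories with the same contraction have the same value.

It is *looping stable* if $\Gamma(H^\alpha)=\Gamma(H^\omega)$ for every limit history $H$ and limit ordinal $\alpha$. It is *suitable* if one formula defines $s_\nu$ over $L_\nu[y]$, uniformly in the machine, the input $y$ and the limit stage $\nu$. In that case the computation is uniformly $\Delta_1$ over the limit levels, and $s_\alpha\in L_{\alpha+\omega}[y]$. The class $\mathcal C$ consists of the operators on finite alphabets with all these properties.

A real is *writable* if it is the output of a halting computation. It is *eventually writable* if an output stabilizes on it, and *accidentally writable* if it appears on a tape. The suprema of the ordinals with such codes are $\lambda_\Gamma,\zeta_\Gamma,\Sigma_\Gamma$. The suprema of the stages of halting, of stabilization and of first appearance of a real are $\gamma_\Gamma,\eta_\Gamma,\mathrm T_\Gamma$. The input is empty unless we say otherwise.

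A machine is *seen to be looping* at stage $\delta=\alpha+\beta\cdot\omega$, where $\beta>0$, if $s_\alpha=s_{\alpha+\beta}=s_\delta$.

**Proposition 3.1** ([BFG]). *Let $\Gamma\in\mathcal C$.*

*(a) $\Gamma$-machines can emulate ITTMs, and can simulate, suspend and resume other $\Gamma$-machines. There is a universal machine $\mathcal U$ that simulates all of them in parallel.*

*(b) On any input, a machine seen to be looping repeats $[\alpha,\alpha+\beta)$ forever. If $s_\mu=s_\nu$ for limit stages $\mu<\nu$, then $[\mu,\nu)$ is repeated $\omega$ times. If the snapshot reached after these repetitions occurs in $[\mu,\nu)$, then the machine loops and all its snapshots occur before $\nu$.*

*(c) $\lambda_\Gamma=\gamma_\Gamma<\zeta_\Gamma=\eta_\Gamma<\Sigma_\Gamma=\mathrm T_\Gamma$ and $L_{\lambda_\Gamma}\prec_{\Sigma_1}L_{\zeta_\Gamma}\prec_{\Sigma_2}L_{\Sigma_\Gamma}$. The reals of these levels are respectively the writable, eventually writable and accidentally writable reals.*

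*(d) Every snapshot of a machine already occurs before stage $\Sigma_\Gamma$. A machine that does not halt is seen to be looping before $\Sigma_\Gamma\cdot\omega^\omega$.*

See [BFG, 3.34, 4.6] for (a), [BFG, 3.41, 3.42] for (b), [BFG, 4.7, 4.14, 4.30–4.33] for (c), and [BFG, 3.44, 4.34] for (d).

The first half of (d) can also be read off from (c). Simulate the machine. At each step, change an output cell and then search for an accidentally writable $\alpha$ such that the current snapshot is $s_\alpha$. A snapshot not occurring before $\Sigma_\Gamma$ would make this output stabilize at a stage $\ge\Sigma_\Gamma>\eta_\Gamma$.

### 3.2. Levels of the constructible hierarchy

Until the end of Section 4 we fix an input $y$ and write $L_\alpha$ for $L_\alpha[y]$. Formulas may mention $y$, and the countable ordinals $\sigma_n$ are relativized to $y$. We abbreviate $\prec_{\Sigma_n}$ to $\prec_n$. A level is *locally countable* if it satisfies "every set is countable".

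We use the following standard fact. If $L_\mu\prec_2L_\nu$ and $\mu<\nu$, then $\mu$ is admissible and both ordinals are limits of admissibles. In particular both are closed under ordinal arithmetic, and both levels contain the transitive collapses of their well-founded relations.

The next lemma is essentially Friedman's [F]; see also [W2, Section 2.1]. We include the argument for the version we need.

**Lemma 3.2.** *Let $\nu>\omega$ be a limit with $L_\nu$ locally countable, let $p\in L_\nu$, and let $1\le n\le\omega$. The set $H_n(p)$ of elements $\Sigma_n$-definable in $L_\nu$ from $p$ is a level $L_\beta\prec_nL_\nu$.*

*Proof.* A $\Sigma_1$-elementary substructure contains an enumeration of each of its nonempty members. It is therefore transitive, and by condensation it is a level. So only elementarity is at issue. The case $n=1$ follows from the $\Sigma_1$ Skolem function, and the case $n=\omega$ follows from the finite cases.

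Assume the result for $n$. By the Tarski–Vaught test, it suffices to show that a $\Pi_n$ formula $\psi(x,q)$ with a solution has a solution that is $\Sigma_{n+1}$-definable from $q$. The set
$$S=\{0\}\cup\{\alpha<\nu: q\in L_\alpha\prec_nL_\nu\}$$
is closed in $\nu$ and is $\Pi_n$ in $q$. Let $\alpha\in S$ be greatest such that $L_\alpha$ contains no solution. Then $H_n((\alpha,q))$ is a larger $\Sigma_n$-elementary level, so it contains a solution. Let the $\Sigma_n$ formula $\theta(x,\alpha,q)$ define this solution.

Consider the following $\Sigma_{n+1}$ property of $x$: $\psi(x,q)$ holds, and there is $\alpha'\in S$ such that $x$ is the unique solution of $\theta(x,\alpha',q)$ and either $\alpha'=0$ or $L_{\alpha'}\models\neg\exists z\,\psi(z,q)$. Our solution has this property. Any such $\alpha'$ is at most $\alpha$. If $\alpha'<\alpha$, the corresponding $x$ would lie in $L_\alpha$, which is impossible. So the property defines our solution. ∎

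**Corollary 3.3.** *Let $2\le n\le\omega$, and let $\nu$ be a limit with $\omega<\nu\le\sigma_n$. Then $L_\nu$ is locally countable. If $\nu<\sigma_n$, an ITTM computes a code for $L_\nu$ from its $\Sigma_n$ theory, uniformly in $\nu$.*

*Proof.* If $\nu<\sigma_n$ and $L_\nu$ is locally countable, then $H_n(\emptyset)=L_\nu$. The enumeration of $L_\nu$ by definitions belongs to $L_{\nu+\omega}$, so that level is locally countable too. Induction from $\omega\cdot2$ gives the first assertion.

The $\Sigma_n$ theory says which $\Sigma_n$ formulas have exactly one solution, and it decides equality and membership between these solutions. So a copy of $H_n(\emptyset)$ is arithmetical in the theory. ∎

### 3.3. Recurrence rules

Our alphabet is $\{0,1,2\}$. The *message* of a real $x\in{}^\omega2$ is the word
$$m(x)=0\,1\;2\,x(0)\;2\,x(1)\;2\,x(2)\cdots .$$
It contains the factor $01$ only at its beginning. To *send* $x$ on a cell is to write $2$ there, and then the letters of $m(x)$ in turn. If the program writes nothing else on that cell, the messages occurring in its contracted history are exactly those sent.

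A *position* is a nonempty finite sequence of reals. We identify $(x_1,\dots,x_j)$ with the real $0^j1(x_1\oplus\dots\oplus x_j)$. For a real $c$, the real $1c$ is not a position; we call it the *stamp* of $c$.

For a limit word $w$, let $\operatorname{Rec}(w)$ be the set of positions whose message is a factor of every final segment of $w$. Two limit words *have the same tail* if they share a final segment. The *tail length* of $w$ is the least length of a final segment. We call $w$ *periodic* if it has a final segment $v^\alpha$ with $v$ nonempty and $\alpha$ a limit, and *aperiodic* otherwise. All these notions depend only on the tail.

**Definition 3.4.** We define an ordinal $\|w\|$ and a set of positions $R(w)$.

- If $w$ is aperiodic, $\|w\|$ is its tail length and $R(w)=\operatorname{Rec}(w)$.
- Suppose $w$ ends in $v^\alpha$ with $\alpha$ a limit. Consider the aperiodic limit prefixes of $v$, allowing $v$ itself. Let $\|w\|$ be the greatest of their tail lengths, and let $R(w)$ be the union of the sets $\operatorname{Rec}(v')$ over the prefixes $v'$ attaining it. If there is no greatest tail length, put $\|w\|=0$ and $R(w)=\emptyset$.

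The second clause does not depend on the choice of $v$. Indeed, write $w=uv^\alpha$. A limit prefix of $w$ longer than $u$ has one of two forms. It is either $uv^\iota$ with $\iota$ a limit, which is periodic, or $uv^\iota v'$ with $v'$ a limit prefix of $v$. So the tails considered in the definition are exactly the aperiodic tails that occur at cofinally many proper prefixes of $w$.

**Definition 3.5.** A *recurrence rule* is a cell-by-cell operator of the following kind. An eventually constant history receives its eventual value. Any other history $h$ receives $0$ or $1$. Writing $w=\operatorname{ctr}(h)$, this value depends only on $\|w\|$, on $R(w)$ and on whether $w$ is periodic. It is $1$ if $R(w)=\emptyset$.

**Proposition 3.6.** *Every recurrence rule is simulational and looping stable, and agrees with $\limsup$ on histories over $\{0,1\}$.*

*Proof.* The rule is cell-by-cell, stable and contraction-proof by definition. It is asymptotic because the three data depend only on the tail.

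Let $h$ be a nonconstant limit word. Let $v$ be $\operatorname{ctr}(h)$, with its last letter deleted if there is one and it equals the first. Then $\operatorname{ctr}(h^\alpha)=v^\alpha$ for every limit $\alpha$, and the three data of $v^\alpha$ do not depend on $\alpha$. This gives looping stability.

Finally, a word over $\{0,1\}$ contains no message. ∎

**Lemma 3.7.** *Consider the structures $(L_\nu,\in,w)$, where $\nu>\omega$ is a limit and $w$ is a limit word of length at most $\nu$ whose proper prefixes lie in $L_\nu$.*

*(i) We have $R(w)\subseteq L_\nu$. The statements "$w$ is periodic", "$\beta<\|w\|$" and "$x\in R(w)$" are uniformly definable over these structures. If $w$ is periodic, then $R(w)\in L_\nu$.*

*(ii) A recurrence rule is suitable if one formula expresses over all these structures that $w$ receives $0$.*

*Proof.* (i) The graphs of ordinal addition and multiplication are uniformly definable over limit levels. The word $w$ is periodic exactly when there are $\beta<|w|$ and $q>0$ such that, whenever $\beta+q\iota<|w|$, we have $\beta+q(\iota+1)<|w|$ and
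$$w[\beta+q\iota+r]=w[\beta+r]\quad\text{for all }r<q. \tag{1}$$
The same formula applies to prefixes. Distinct occurrences of a message are disjoint, so a recurring message occurs within a proper prefix. Definition 3.4 can now be written out directly. For $w=uv^\alpha$, the set $R(w)$ is obtained by bounded separation from $uv$ and the two graphs restricted to $|uv|+1$.

(ii) We show by induction that the computation up to $\alpha$, together with the contracted histories of its cells, belongs to $L_{\alpha+\omega}$ and has a uniform $\Sigma_1$ definition. A successor step adds at most one letter to each contraction. At a limit $\nu$ the union of the earlier data is $\Sigma_1$ over $L_\nu$, and the given formula then defines $s_\nu$ over $L_\nu$. At $\nu=\omega$ no message recurs, so that case is immediate. ∎

Given a computation and a cell, we write $w_\alpha$ for the contraction of the cell's history below stage $\alpha$. The next lemma is the source of the upper bounds for our rules.

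**Lemma 3.8.** *Fix a suitable recurrence rule, ordinals $\mu<\nu$ with $L_\mu\prec_2L_\nu$, and a machine that does not halt before $\mu$. Then the machine does not halt before $\nu$, and each cell is of one of three kinds:*

- constant: *it does not change from some stage below $\mu$ up to $\nu$;*
- periodic: *$w_\mu=uv^\mu$ and $w_\nu=uv^\nu$ for some $u,v\in L_\mu$;*
- aperiodic: *$w_\mu$ and $w_\nu$ are aperiodic, of lengths $\mu$ and $\nu$.*

*Cells of the first two kinds have the same value at $\mu$ and $\nu$. If $s_\mu=s_\nu$, they have this value at $\nu\cdot\omega$ as well, while for an aperiodic cell*
$$w_{\nu\cdot\omega}\text{ is periodic},\qquad \|w_{\nu\cdot\omega}\|=\nu,\qquad R(w_{\nu\cdot\omega})=\operatorname{Rec}(w_\nu).$$

*Proof.* Not halting, and not changing after a given stage, are $\Pi_1$ statements. So they pass from $L_\mu$ to $L_\nu$.

Suppose the cell changes cofinally often below $\mu$. Then $|w_\mu|=\mu$ by admissibility. The statement that every ordinal is an index of the contraction is $\Pi_2$, so $|w_\nu|=\nu$.

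Both ordinals are closed under ordinal arithmetic. Hence each of the two words is periodic exactly when its level satisfies the $\Sigma_2$ sentence "for some $\beta$ and $q>0$, (1) holds for all $\iota$". Witnesses in $L_\mu$ remain witnesses in $L_\nu$. This gives the three kinds.

Now let $s_\mu=s_\nu$, and put $B=w_\nu[\mu,\nu)$ for a nonconstant cell. Then $w_{\nu\cdot\omega}=w_\mu B^\omega$. For a periodic cell this is $uv^{\nu\cdot\omega}$. For an aperiodic cell, $B$ is aperiodic with tail length $\nu$, and its proper prefixes are shorter than $\nu$. Apply Definition 3.4. ∎

## 4. Three-symbol machines of every finite order

Let $R$ be a set of positions. In the game $G_d(R)$, two players alternately choose reals $x_1,x_2,\dots$, at most $d$ in all. A move is legal if the resulting sequence belongs to $R$, and a player who cannot move loses. Thus the first player wins exactly when
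$$\exists x_1\Big[(x_1)\in R\wedge\neg\exists x_2\big[(x_1,x_2)\in R\wedge\neg\exists x_3[\cdots]\big]\Big], \tag{2}$$
with $d$ quantifiers.

For $3\le n<\omega$, let $\Gamma_n$ be the recurrence rule in which **$w$ receives $0$ if and only if the first player wins $G_{n-2}(R(w))$.** By Proposition 3.6 and Lemma 3.7, $\Gamma_n\in\mathcal C$.

We call writable reals *1-writable* and eventually writable reals *2-writable*. For $3\le k\le n$, a real $x$ is *$k$-writable* if some non-halting machine has a cell, not eventually constant, with the following property: the first player wins $G_{k-2}(R(w_{\omega_1}))$, and all winning first moves have the form $x\oplus u$. Here $\omega_1$ merely stands for the whole computation.

**Theorem 4.1.** *Let $3\le n<\omega$, let $y$ be any input, and put $\sigma=\sigma_n$. For $1\le k\le n$, let $L_{\zeta_k}$ be the set of $\Sigma_k$-definable elements of $L_\sigma$. Then $\zeta_1<\dots<\zeta_n<\sigma$,*
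$$L_{\zeta_1}\prec_1L_{\zeta_2}\prec_2\cdots\prec_{n-1}L_{\zeta_n}\prec_nL_\sigma,$$
*and the following hold for $\Gamma_n$-machines on input $y$.*

1. *Every machine either halts before $\zeta_1$ or repeats the segment $[\zeta_n,\sigma)$ forever.*
2. *The accidentally writable reals are those of $L_\sigma$, and $\Sigma=\mathrm T=\sigma$.*
3. *The $k$-writable reals are those of $L_{\zeta_k}$. Moreover $\lambda=\gamma=\zeta_1$ and $\zeta=\eta=\zeta_2$.*

By Lemma 3.2 and Corollary 3.3, $L_{\zeta_k}$ is the least $\Sigma_k$-elementary level of $L_\sigma$. This gives the chain and $\zeta_n<\sigma$. For $k<n$, the existence of a proper $\Sigma_k$-elementary level is a true $\Sigma_{k+1}$ sentence, so $\zeta_k<\zeta_{k+1}$. For the rest, we first bound the computations and then build a machine that attains the bound.

**Proposition 4.2.** *A $\Gamma_n$-machine that does not halt before $\zeta_1$ repeats $[\zeta_n,\sigma)$ forever.*

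*Proof.* By $\Sigma_1$-elementarity it does not halt before $\sigma$. Apply Lemma 3.8 to $\zeta_n$ and $\sigma$.

For an aperiodic cell, the sets $\operatorname{Rec}(w_{\zeta_n})$ and $\operatorname{Rec}(w_\sigma)$ have the same $\Pi_2$ definition over the two levels: after every stage, there is a bounded interval whose history contracts to $m(x)$. Substituting this definition into (2) with $d=n-2$ gives a $\Sigma_n$ sentence. So the cell has the same value at both stages, and $s_{\zeta_n}=s_\sigma$.

At stage $\sigma\cdot\omega$, the game of an aperiodic cell is again played on $\operatorname{Rec}(w_\sigma)$. Hence $s_{\sigma\cdot\omega}=s_\sigma$, and Proposition 3.1(b) applies. ∎

Next we convert $\Pi_2$ truth into recurrence. Let $\pi(a)$ be $\forall b\,\exists c\,\psi(a,b,c)$, with $\psi$ bounded. Given $\beta\ge\omega$ with $a\in L_\beta$, put $\beta_0=\beta$. Let $\beta_{j+1}$ be the least $\alpha>\beta_j$, if there is one, such that:

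- for each $i\le j$, the level $L_\alpha$ contains a surjection $\omega\to L_{\beta_i}$, and we call the $<_L$-least one $f_i$;
- for all $i,l\le j$, it contains some $c$ with $\psi(a,f_i(l),c)$.

An ordinal $\alpha>\beta$ *confirms* $(a,\beta)$ if $L_\alpha\models\pi(a)$ or $\alpha$ is one of the $\beta_j$. An ITTM can decide this from a code for $L_\alpha$.

**Lemma 4.3.** *Let $\nu>\omega$ be a limit with $L_\nu$ locally countable, and let $a\in L_\nu$. Then $L_\nu\models\pi(a)$ if and only if, for some $\beta<\nu$, cofinally many $\alpha<\nu$ confirm $(a,\beta)$.*

*Proof.* If the sequence $(\beta_j)$ is infinite with supremum $\delta$, then $L_\delta\models\pi(a)$. Indeed each element of $L_\delta$ is some $f_i(l)$, and so receives a witness.

Suppose that cofinally many ordinals confirm $(a,\beta)$. Then either $\pi(a)$ holds in cofinally many levels, or $(\beta_j)$ is cofinal in $\nu$. In both cases $L_\nu\models\pi(a)$.

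Conversely, suppose $L_\nu\models\pi(a)$. For every starting point $\beta<\nu$, the sequence is infinite and its terms lie below $\nu$, since each step asks for only finitely many objects. If one of these sequences is cofinal in $\nu$, we are done. Otherwise their suprema form a cofinal subset of $\nu$, and $\pi(a)$ holds at each of the corresponding levels. ∎

**Proposition 4.4.** *There is a $\Gamma_n$-machine $\mathcal T$, independent of $y$, that performs successive rounds $\alpha$ for $\omega\le\alpha<\sigma$, and begins round $\alpha$ with a code for $L_\alpha$. These rounds take place below stage $\sigma$ and are cofinal in it.*

*Proof.* Put $d=n-2$, and write each $\Sigma_n$ sentence $\varphi$ as
$$\exists a_1\neg\exists a_2\cdots\neg\exists a_d\ \pi(a_1,\dots,a_d)$$
with $\pi$ a $\Pi_2$ formula. Reserve a cell $q_\varphi$ for each sentence. All other cells hold only $0$ and $1$, so we can run ordinary ITTM subroutines on them.

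A real $u$ is a *name in $L_\alpha$* for $a$ if $L_\alpha$ contains a map $f$ from $\omega$ onto a transitive set such that $f(0)=a$ and $u$ codes $\{(i,j):f(i)\in f(j)\}$. A name determines the set it names. In a locally countable limit level, every set has a name.

Let $X_\varphi^\alpha$ consist of the following sequences of names in $L_\alpha$:

- all those of length $j$, for $1\le j<d$;
- those of length $d$ whose entries name $a_1,\dots,a_{d-1}$ and a pair $(a_d,\beta)$, where $\alpha$ confirms $((a_1,\dots,a_d),\beta)$ for $\pi$.

The machine first writes a code for $L_\omega$. In round $\alpha$ it holds a code $c_\alpha$ for $L_\alpha$. On each cell $q_\varphi$ it sends the stamp of $c_\alpha$ and all the elements of $X_\varphi^\alpha$. It then computes a code for $L_{\alpha+1}$ and flashes a flag. By the $\limsup$ rule, this flag lets it recognize a limit of rounds.

Suppose the rounds below a limit $\nu$, with $\omega<\nu\le\sigma$, have been performed. Let $w$ be the contracted history of $q_\varphi$. Every message in a word $v^\iota$, with $\iota$ a limit, lies within a copy of $v^\omega$ and therefore recurs. In $w$, stamps occur cofinally often and none occurs twice. So $w$ is aperiodic, and $R(w)$ consists of the positions that lie in $X_\varphi^\alpha$ for cofinally many $\alpha<\nu$.

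Thus the legal moves before the $d$-th are exactly the names in $L_\nu$. By Lemma 4.3, after names for $a_1,\dots,a_{d-1}$ have been played, a last move exists exactly when $L_\nu\models\exists a_d\,\pi$. Hence
$$q_\varphi\text{ receives }0\iff L_\nu\models\varphi .$$
If $\nu<\sigma$, the machine reads off this theory, computes a code for $L_\nu$ by Corollary 3.3, and begins round $\nu$.

We may use a special state for the beginning of a round. The snapshot beginning round $\alpha<\sigma$ is then new, because it holds a code for a new level. By Proposition 4.2 it appears before stage $\sigma$. There are $\sigma$ rounds, so they are cofinal in $\sigma$. ∎

*Proof of Theorem 4.1.* Item 1 is Proposition 4.2. It implies that every snapshot occurs before $\sigma$ and lies in $L_\sigma$. Conversely, $\mathcal T$ can display all the reals of $L_\alpha$ during round $\alpha$. Since $L_\sigma$ is locally countable and $\sigma$ is a limit of admissibles, item 2 follows. We prove item 3 in three cases.

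*The case $k=1$.* A halting stage and its output are $\Sigma_1$-definable in $L_\sigma$. Conversely, to write a $\Sigma_1$-definable real, run $\mathcal T$ until some level witnesses the definition.

*The case $k=2$.* An output that stabilizes is constant on the loop. So its value and its stage of stabilization are $\Sigma_2$-definable in $L_\sigma$.

Conversely, let $\exists a\,\psi(x,a)$ define $x$, where $\psi$ is $\Pi_1$. In round $\alpha$, let $\mathcal T$ update its output to the real in the $<_L$-least pair satisfying $\psi$ in $L_\alpha$, if there is one. For $\zeta_2\le\alpha<\sigma$, this is the least pair satisfying $\psi$ in $L_\sigma$. Round $\zeta_2$ ends before stage $\zeta_n$, by $\Sigma_1$-elementarity. So the output is $x$ throughout the loop.

The output at stage $\beta$ belongs to $L_{\beta+\omega}$. The halting and stabilization stages are therefore cofinal in $\zeta_1$ and $\zeta_2$ respectively. This gives $\lambda=\gamma=\zeta_1$ and $\zeta=\eta=\zeta_2$.

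*The case $k\ge3$.* Let a cell witness that $x$ is $k$-writable, and apply Lemma 3.8 to $\zeta_2$ and $\sigma$. If the cell is periodic, then $w_{\omega_1}=uv^{\omega_1}$ with $v\in L_{\zeta_2}$, and so $x\in L_{\zeta_2}$.

Otherwise $w_{\omega_1}$ ends in a limit power of $w_\sigma[\zeta_n,\sigma)$, and $R(w_{\omega_1})=\operatorname{Rec}(w_\sigma)$. This set is $\Pi_2$ over $L_\sigma$. So "some $x\oplus u$ is a winning first move" is a $\Sigma_k$ definition of $x$.

Conversely, let the $\Sigma_k$ formula $\varphi(z)$ define $x$. Give $\mathcal T$ one more cell, operated as in Proposition 4.4 with $d=k-2$. The only change is that first moves have the form $z\oplus u_1$ with $z\in L_\alpha$, and $z$ is a parameter of $\pi$. In the game on $\operatorname{Rec}(w_\sigma)$, a winning first move $z\oplus u_1$ exists exactly when $L_\sigma\models\varphi(z)$. So $x$ is $k$-writable. ∎

**Corollary 4.5.** *A $\Gamma_{n+1}$-machine decides the halting problem of $\Gamma_n$-machines on arbitrary real inputs.*

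*Proof.* The chain for $n+1$ shows that $\sigma_n<\sigma_{n+1}$, relative to any $y$. Run the machine $\mathcal T$ for $\Gamma_{n+1}$ until it has a level containing $L_{\sigma_n}$, and read the answer from that level. ∎

## 5. Beyond the finite orders

From now on the input is empty and $L$ is unrelativized.

### 5.1. Delayed rules

A *delayed rule* is a suitable recurrence rule that gives $1$ to every aperiodic $w$. By Lemma 3.8, its non-halting machines satisfy $s_\mu=s_\nu$ whenever $L_\mu\prec_2L_\nu$. They can nevertheless obtain information about $L_\nu$ at stage $\nu\cdot\omega$.

**Lemma 5.1.** *Let $\Gamma$ be a delayed rule and $\nu=\Sigma_\Gamma$. Suppose that an ITTM lists, from any code for an ordinal $\alpha$, sets of positions $X_i^\alpha$ $(i<\omega)$ that increase with $\alpha$. Then some $\Gamma$-machine has cells $q_i$ for which $w=w_{\nu\cdot\omega}$ is periodic and satisfies*
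$$\|w\|=\nu,\qquad R(w)=\bigcup_{\alpha<\nu}X_i^\alpha .$$
*The sequence of the values of these cells at stage $\nu\cdot\omega$ belongs to $L_\nu$.*

*Proof.* The machine simulates $\mathcal U$. Whenever a simulated tape holds a code $c$ for an ordinal $\alpha$, it sends on each $q_i$ the stamp of $c$ and the elements of $X_i^\alpha$.

By Proposition 3.1(d), the snapshot that ends the treatment of any given code occurs before $\nu$. The codes met before a stage $\beta<\nu$ lie in $L_{\beta+\omega}$, so their order types are bounded in $\nu$. Hence new stamps are sent cofinally often below $\nu$, and so is each element of each $X_i^\alpha$ with $\alpha<\nu$.

Apply Lemma 3.8 to $L_{\zeta_\Gamma}\prec_2L_\nu$. Every message in a word $uv^\nu$ already occurs in its proper prefix $uv^\omega$. So $q_i$ is aperiodic, and the lemma gives the first assertion. The second follows from Proposition 3.1(d). ∎

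### 5.2. A machine of infinite order

Let $\Gamma_\omega$ be the recurrence rule in which **$w$ receives $0$ if and only if $w$ is periodic and the first player wins $G_d(R(w))$ for all sufficiently large $d$.**

**Theorem 5.2.** *$\Gamma_\omega\in\mathcal C$ and $\Sigma_{\Gamma_\omega}=\sigma_\omega$.*

*Proof.* For periodic $w$, Lemma 3.7(i) says that $R(w)$ is an element of the current level. Satisfaction in sets is uniformly definable, so one formula can quantify over $d$ in (2). Thus $\Gamma_\omega$ is suitable, and it is a delayed rule.

For the upper bound, put $\sigma=\sigma_\omega$ and take $\mu<\sigma$ with $L_\mu\prec_\omega L_\sigma$. By elementarity there is $\kappa<\mu$ with $L_\kappa\prec_2L_\mu$. A machine that does not halt before $\kappa$ satisfies $s_\kappa=s_\mu=s_\sigma$.

Apply Lemma 3.8 to the pairs $(\kappa,\mu)$ and $(\kappa,\sigma)$. At stages $\mu\cdot\omega$ and $\sigma\cdot\omega$, the games of an aperiodic cell are played on $\operatorname{Rec}(w_\mu)$ and $\operatorname{Rec}(w_\sigma)$ respectively. By full elementarity they have the same winner for each $d$. The other cells have the values they had at $\kappa$. Hence $s_{\sigma\cdot\omega}=s_{\mu\cdot\omega}$, and this snapshot occurs in $[\kappa,\sigma)$. By Proposition 3.1(b), all snapshots occur before $\sigma$. So $\Sigma_{\Gamma_\omega}\le\sigma$.

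Suppose now that $\nu=\Sigma_{\Gamma_\omega}<\sigma$. Write the $i$-th sentence of set theory as $\exists a_1\neg\exists a_2\cdots\neg\exists a_d\,\psi$, with $\psi$ bounded and $d$ depending on $i$. Let $X_i^\alpha$ consist of the nonempty sequences of names in $L_\alpha$ of length less than $d$, together with those of length $d$ that name a solution of $\psi$.

In Lemma 5.1, the cell $q_i$ then receives $0$ exactly when the $i$-th sentence holds in $L_\nu$. So the theory of $L_\nu$ belongs to $L_\nu$. By the proof of Corollary 3.3, so does a code for $L_\nu$. This is impossible, because $\nu$ is a limit of admissibles. ∎

Let $L_{\beta_0}$ be the least level satisfying ZF without the power set axiom. Its reals form the least $\beta$-model of analysis. Reflection gives $\sigma_n<\beta_0$ for every finite $n$, so this model contains everything the hypermachines write on the empty input.

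**Corollary 5.3.** *A $\Gamma_\omega$-machine writes a code for $L_{\beta_0}$, together with its theory, and halts.*

*Proof.* If $L_\mu\prec_\omega L_{\sigma_\omega}$ with $\mu<\sigma_\omega$, then $\mu$ is $\Sigma_n$-admissible for every $n$, so $\beta_0\le\mu$. Thus $L_{\beta_0}$ is $\Sigma_1$-definable in $L_{\sigma_\omega}$, and so are its least code and its theory. Apply Proposition 3.1(c). ∎

In particular, the number of quantifiers in the definition of an operator does not bound the order of elementarity it reaches.

### 5.3. The possible values of $\Sigma_\Gamma$

Consider the ordinals $\nu\cdot\omega$, where $\nu$ is an infinite power of $\omega$. One sentence singles out the levels of these heights, and in $L_{\nu\cdot\omega}$ the ordinal $\nu$ is definable as the greatest additively closed ordinal.

Let $\theta_n$ be the least such ordinal whose level has the same $\Sigma_n$ theory as the level of a smaller such ordinal. Put
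$$\Theta=\sup_{n<\omega}\theta_n .$$

An ordinal $\alpha$ is *characterizable* if some sentence holds in $L_\alpha$ and in no earlier level. An operator $\Gamma\in\mathcal C$ is *prompt* if $\mathcal U$ is seen to be looping by stage $\Sigma_\Gamma\cdot\omega$. The $\limsup$ operator and all the $\Gamma_n$ are prompt.

**Theorem 5.4.**

1. *An ordinal $\sigma$ equals $\Sigma_\Gamma$ for some prompt $\Gamma\in\mathcal C$ if and only if*

   *(a) $\sigma<\Theta$;*

   *(b) $L_\mu\prec_2L_\sigma$ for some $\mu<\sigma$;*

   *(c) $\sigma\cdot\omega$ is characterizable.*

   *Three symbols always suffice.*
2. *For arbitrary $\Gamma\in\mathcal C$, the ordinal $\sigma=\Sigma_\Gamma$ satisfies (a) and (b), and $\sigma\cdot\omega^k$ is characterizable for some finite $k\ge1$.*
3. *$\sup_{\Gamma\in\mathcal C}\Sigma_\Gamma=\Theta$, and the supremum is not attained.*

We first build the required operators. Fix $N$ so large that the sentence singling out the levels $L_{\nu\cdot\omega}$ is $\Sigma_N$. Let $\chi$ be a characterizable ordinal or $\infty$. Enumerate the $\Sigma_{N+1}$ sentences as $\psi_i$, and fix a computable sequence of distinct positions $e_i$.

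Let $\Delta=\Delta_{N,\chi}$ be the recurrence rule in which $w$ receives $0$ if and only if
$$w\text{ is periodic},\qquad \|w\|\cdot\omega<\chi,\qquad L_{\|w\|\cdot\omega}\models\psi_i\ \text{ for some } i\text{ with }e_i\in R(w).$$

For periodic $w$ we have $\|w\|\cdot\omega\le|w|$. So at a stage $\delta$, on any input $y$, the level $L_{\|w\|\cdot\omega}$ is either an element of $L_\delta[y]$ or its definable class $L_\delta$. The $\psi_i$ have bounded complexity. The condition $\|w\|\cdot\omega<\chi$ says that a fixed sentence fails in every level up to and including $L_{\|w\|\cdot\omega}$. By Lemma 3.7, $\Delta$ is therefore suitable, and it is a delayed rule.

**Proposition 5.5.** $\Sigma_\Delta\cdot\omega\ge\min(\theta_N,\chi)$.

*Proof.* Put $\nu=\Sigma_\Delta$, and suppose $\nu\cdot\omega<\min(\theta_N,\chi)$. Lemma 5.1, with $X_i^\alpha=\{e_i\}$, shows that the $\Sigma_{N+1}$ theory of $L_{\nu\cdot\omega}$ belongs to $L_\nu$.

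Let $H$ be the set of $\Sigma_{N+1}$-definable elements of $L_{\nu\cdot\omega}$. It is closed under taking $<_L$-least solutions of $\Pi_{N-1}$ formulas, so $H\prec_NL_{\nu\cdot\omega}$. A copy of $H$ is arithmetical in the theory, so the transitive collapse of $H$ belongs to $L_\nu$.

By condensation and the choice of $N$, this collapse is $L_{\mu\cdot\omega}$ for some infinite power $\mu<\nu$ of $\omega$. It has the same $\Sigma_N$ theory as $L_{\nu\cdot\omega}$. Hence $\theta_N\le\nu\cdot\omega$, a contradiction. ∎

*Proof of Theorem 5.4.* *Necessity.* Let $\Gamma\in\mathcal C$ and $\sigma=\Sigma_\Gamma$. Condition (b) is part of Proposition 3.1(c).

For (a), choose $n$ so large that the $\Sigma_n$ theory of a level $L_{\nu\cdot\omega}$ determines both $s_\nu$ and $s_{\nu\cdot\omega}$ in the computation of $\mathcal U$. This is possible by suitability. Write $\theta_n=\nu\cdot\omega$, and let $\mu\cdot\omega\le\nu$ be a smaller ordinal of the same form whose level has the same $\Sigma_n$ theory. Then
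$$s_\mu=s_\nu\qquad\text{and}\qquad s_{\mu\cdot\omega}=s_{\nu\cdot\omega}.$$
So $s_{\nu\cdot\omega}$ occurs in $[\mu,\nu)$: at $\mu\cdot\omega$ if $\mu\cdot\omega<\nu$, and at $\mu$ otherwise. By Proposition 3.1(b), all snapshots of $\mathcal U$ occur before $\nu$. Every accidentally writable real thus lies in $L_{\nu+\omega}$, which forces $\sigma\le\nu<\theta_n$.

Let $\delta$ be the first stage at which $\mathcal U$ is seen to be looping. The same reasoning gives $\sigma\le\delta$, and Proposition 3.1(d) gives $\delta<\sigma\cdot\omega^\omega$. Hence $\delta\cdot\omega=\sigma\cdot\omega^k$ for some finite $k\ge1$. This ordinal is characterizable: it is the least limit whose level contains a stage at which $\mathcal U$ is seen to be looping, together with all finite multiples of that stage. This proves item 2.

If $\delta<\sigma\cdot\omega$, then $k=1$. If $\delta=\sigma\cdot\omega$, then $\delta$ is characterized by "$\mathcal U$ is seen to be looping at the present stage", which is first-order by suitability. So (c) holds for prompt operators.

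*Sufficiency.* Let $\sigma$ satisfy (a)–(c). Take a large $N$ with $\sigma<\theta_N$. Both ordinals are powers of $\omega$, so $\sigma\cdot\omega\le\theta_N$. For $\Delta=\Delta_{N,\sigma\cdot\omega}$, Proposition 5.5 gives $\Sigma_\Delta\cdot\omega\ge\sigma\cdot\omega$, and hence $\Sigma_\Delta\ge\sigma$.

Now take $\mu$ as in (b), and a machine that does not halt before $\mu$. Since $\Delta$ is delayed, $s_\mu=s_\sigma$. At stage $\sigma\cdot\omega$ an aperiodic cell has $\|w\|\cdot\omega=\chi$, so it receives $1$ again. By Lemma 3.8, $s_{\sigma\cdot\omega}=s_\sigma$. Thus $\Sigma_\Delta=\sigma$, and $\Delta$ is prompt.

*The supremum.* Fix $n$. For large $N$, the following sentence is $\Sigma_N$: "some level $L_{\kappa\cdot\omega}$, with $\kappa$ an infinite power of $\omega$, satisfies the same $\Sigma_n$ sentences as the universe". It holds in $L_{\theta_N}$, and therefore also in the smaller level with the same $\Sigma_N$ theory. Hence $\theta_n<\theta_N$.

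For $\Delta=\Delta_{N,\infty}$ we obtain $\Sigma_\Delta\cdot\omega\ge\theta_N>\theta_n$. All these ordinals are powers of $\omega$, so $\Sigma_\Delta\ge\theta_n$. Together with (a), this proves item 3. ∎

## 6. A counter-example on the looping time

A classical ITTM that does not halt repeats forever a segment ending at $\Sigma$. Remark 4.34 of [BFG] asks whether this is so for every operator in $\mathcal C$.

**Theorem 6.1.** *There are a three-symbol $\Gamma\in\mathcal C$ and a non-halting $\Gamma$-machine whose shortest loop has length $\Sigma_\Gamma\cdot\omega$. This machine is not seen to be looping before stage $\Sigma_\Gamma\cdot\omega^2$.*

*Proof.* Take $\zeta_2<\zeta_3<\sigma$ from Theorem 4.1, with $n=3$ and empty input. Let $\Gamma$ agree with $\Gamma_3$, with one exception: when $w$ is periodic and $\|w\|=\sigma$, the game is played on $R(w)\cap L_{\zeta_2}$.

The exception can arise only at stages $\ge\sigma\cdot\omega$, where $\sigma$ and $\zeta_2$ are uniformly definable. So $\Gamma$ is a suitable recurrence rule, and its computations agree with those of $\Gamma_3$ before $\sigma\cdot\omega$.

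Consider a machine that does not halt before $\sigma$. For an aperiodic cell, $\Sigma_2$-elementarity gives
$$\operatorname{Rec}(w_\sigma)\cap L_{\zeta_2}=\operatorname{Rec}(w_{\zeta_2}).$$
By Lemma 3.8, $s_{\sigma\cdot\omega}=s_{\zeta_2}$. So the segment $[\zeta_2,\sigma\cdot\omega)$ is repeated up to stage $\sigma\cdot\omega^2$.

At that stage, constant and periodic cells still have the values they had at $\zeta_2$. The contracted history of an aperiodic cell ends in $(AB^\omega)^\omega$, where $A=w_\sigma[\zeta_2,\zeta_3)$ and $B=w_\sigma[\zeta_3,\sigma)$. The aperiodic prefixes of $AB^\omega$ of greatest tail length are the words $AB^j$ with $1\le j<\omega$. So the three data are the same as at $\sigma\cdot\omega$.

Hence $s_{\sigma\cdot\omega^2}=s_{\zeta_2}$, and $[\zeta_2,\sigma\cdot\omega)$ repeats forever. All snapshots occur before $\sigma$, so $\Sigma_\Gamma=\sigma$.

Now take the machine $\mathcal T$ of Proposition 4.4. By $\Sigma_1$-elementarity, some round begins in $[\zeta_2,\zeta_3)$. If $s_{\zeta_2}$ occurred in $[\zeta_3,\sigma)$, that round would begin a second time before $\sigma$, which does not happen. So $s_{\zeta_2}$ is absent from $[\zeta_3,\sigma\cdot\omega)$.

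This snapshot therefore occurs at arbitrarily late stages, and is also absent from arbitrarily late intervals of length $\sigma\cdot\omega$. If the machine has a loop of length $\beta$, every sufficiently late interval of length $\beta\cdot2$ contains a whole copy of it. Hence $\beta\ge\sigma\cdot\omega$, and both assertions follow. ∎

## 7. Conclusion

The conditions of Bournez, Finkel and Girardot cost nothing in strength when compared with the hypermachines. With three symbols and a rule that reads one cell at a time, the $\lambda$-$\zeta$-$\Sigma$ theorem holds at every finite order. Looping stability still allows a rule to inspect a completed period, and this carries the class past second-order arithmetic:
$$\Sigma_{\Gamma_{\sup}}<\Sigma_{\Gamma_3}<\Sigma_{\Gamma_4}<\dots<\beta_0<\lambda_{\Gamma_\omega}<\Sigma_{\Gamma_\omega}<\Theta=\sup_{\Gamma\in\mathcal C}\Sigma_\Gamma .$$

One case of the classification remains open. Let $\sigma$ satisfy (a) and (b) of Theorem 5.4, and suppose that $\sigma\cdot\omega^k$ is characterizable for some $k\ge2$ but not for $k=1$. We have not determined which of these ordinals have the form $\Sigma_\Gamma$.
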